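\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb, hyperref}

\newcommand{\id}{\operatorname{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Tt}{\mathcal{T}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

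\title[Graphs of correspondences without regularity]{Graphs of $C^*$-correspondences and Fell bundles without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We associate a $C^*$-algebra $C^*(X)$ to every system $X$ of $C^*$-correspondences over a left-cancellative small category $\Lambda$. If $\Lambda$ is also right cancellative, this is the $C^*$-envelope of the tensor algebra of $X$. We show that $C^*(X)$ is always the essential cross-sectional algebra of a Fell bundle over the inverse hull of $\Lambda$. We then construct a Fell bundle over the path groupoid of $\Lambda$ whose essential algebra contains $C^*(X)$, and prove that the two algebras are equal exactly when $X$ has a model over that groupoid. This is so whenever $\Lambda$ is finitely aligned and the left actions are by compact operators. The results extend those of Deaconu, Kumjian, Pask and Sims for regular systems over higher-rank graphs. Among the examples, we settle a question of Li on $C^*$-envelopes for all cancellative categories.
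\end{abstract}

\maketitle

\section{Introduction}

The algebras of Cuntz and Krieger \cite{CK} have been generalised along two main lines. One replaces the matrix by a richer combinatorial object, such as a higher-rank graph \cite{KP} or a left-cancellative category \cite{Sp}, and studies the resulting algebra through an \'etale groupoid. The other replaces the matrix by a $C^*$-correspondence \cite{Pim,Kat} or a product system of them \cite{SY,Se1}.

Deaconu, Kumjian, Pask and Sims joined these lines in \cite{DKPS}. A $\Lambda$-system $X$ over a $k$-graph $\Lambda$ consists of a $C^*$-algebra at each vertex and a correspondence on each path, multiplying as the paths do. Their main theorem \cite[Theorems 4.3.1 and 4.3.6]{DKPS} realises the $C^*$-algebra of $X$ as the reduced algebra of a Fell bundle over the infinite-path groupoid. It requires $X$ to be \emph{regular}: $\Lambda$ is row-finite and has no sources, the correspondences are full and nondegenerate, and the left actions are injective and by compact operators. In \cite[Remark 3.3.3]{DKPS} they explain that without regularity it is unclear how to define the fibres of the bundle, and they leave the status of the theorem open.

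In this paper we determine what becomes of that theorem when all of these hypotheses are dropped and $\Lambda$ is any left-cancellative small category. We obtain $C^*(X)$ as an explicit quotient of the algebra generated by the creation operators on Fock space. Our main results are as follows.
\begin{itemize}
\item There is a uniqueness theorem for $C^*(X)$, and if $\Lambda$ is cancellative then $C^*(X)$ is the $C^*$-envelope of the tensor algebra of $X$ (Theorems~\ref{thm:unique} and~\ref{thm:envelope}).
\item For every $X$, the algebra $C^*(X)$ is the essential algebra of a Fell bundle over the inverse hull of $\Lambda$. It embeds in $C^*_{\ess}(\Gg_\Lambda,E_X)$ for a Fell bundle $E_X$ over the path groupoid $\Gg_\Lambda$. The embedding is onto if and only if \emph{some} Fell bundle over $\Gg_\Lambda$ models $X$ (Theorems~\ref{thm:bundle} and~\ref{thm:main}).
\item The embedding is onto under each of three checkable conditions (Theorem~\ref{thm:onto}). In particular, $C^*(X)\cong C^*_r(\Gg_\Lambda,E_X)$ for every system with compact left actions over a finitely aligned $k$-graph.
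\end{itemize}
Examples show that a groupoid model need not exist, and that the essential algebra cannot be replaced by the reduced one, even for $2$-graphs.

Groupoid models for product systems have been studied several times since \cite{DKPS}. Sims and Williams \cite{SW} showed that the full and reduced algebras of the bundle of \cite{DKPS} agree. Rennie, Robertson and Sims \cite{RRS} constructed Fell bundles for nondegenerate, compactly aligned product systems over quasi-lattice ordered groups. Their treatment of the Cuntz--Nica--Pimsner algebra assumes injective left actions, and Section~\ref{sec:Oinfty} shows that it needs a further hypothesis. Hossain and Sundar \cite{HS1,HS2} described the Toeplitz algebras of certain full product systems with compact left actions, over subsemigroups of groups, as groupoid crossed products up to Morita equivalence. We know of no earlier model over the path groupoid for the Cuntz--Pimsner quotient that allows general non-injective left actions.

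The $C^*$-envelope of the tensor algebra was identified by Katsoulis and Kribs for a single correspondence \cite{KK}, and by Dor-On and Katsoulis for compactly aligned systems over abelian lattice orders \cite{DK}. Sehnem \cite{Se2} did so for all nondegenerate product systems over submonoids of groups. Her theorem covers nondegenerate systems over $k$-graphs, so for those it is our Fell bundle that is new. Compactly aligned systems over certain subcategories of groupoids are studied in \cite{MWY}.

For one-dimensional fibres, Li asked whether the $C^*$-envelope of the operator algebra of a left-cancellative category is the boundary quotient $C^*_r(\partial\Gg_\Lambda)$; see \cite[Question 1.2]{BBD}. Brix, Bruce and Dor-On \cite{BBD} proved this for subcategories of groupoids and for cancellative right LCM monoids, using coactions of groups. We show that for every cancellative category the envelope is $C^*_{\ess}(\partial\Gg_\Lambda)$. So the answer is positive for all finitely aligned cancellative categories. We also give a $2$-graph for which the canonical identification fails.

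Several of our tools are borrowed. The modules $N_F(\lambda)$ and the seminorm $p$ of Section~\ref{sec:algebra} adapt Sehnem's definition of strong covariance \cite{Se1}, and the two estimates in Section~\ref{sec:unique} follow her arguments in \cite{Se2}. Essential algebras, in the generality used here, are due to Kwa\'sniewski and Meyer \cite{KM}. Passing from a bundle over an inverse semigroup to one over a groupoid of germs is a technique of Buss and Exel \cite{BE}. What allows us to work without a group is a larger algebra, graded by all equivariant partial bijections of $\Lambda$. It always has a conditional expectation onto its diagonal, and we show that this expectation computes the local-multiplier-valued expectation of \cite{KM}.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:systems} we define $C^*(X)$ and prove the uniqueness theorem. Section~\ref{sec:bundle} contains the construction of $E_X$ and the main theorems, and Section~\ref{sec:examples} contains the examples. We do not give a presentation of $C^*(X)$ by generators and relations. Nor do we identify the envelope of the tensor algebra when right cancellation fails; it can then be strictly larger than $C^*(X)$.

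\section{Preliminaries}\label{sec:prelim}

\subsection{Left-cancellative categories}

Throughout, $\Lambda$ is a small category in which $\lambda\mu=\lambda\nu$ implies $\mu=\nu$. We use the notation customary for $k$-graphs. Thus morphisms are called paths, $\Lambda^0$ is the set of identity morphisms, or vertices, and $\lambda\mu$ is defined when $s(\lambda)=r(\mu)$. We call $\Lambda$ \emph{cancellative} if also $\mu\lambda=\nu\lambda$ implies $\mu=\nu$. All $k$-graphs and all subcategories of groupoids are cancellative.

A \emph{right ideal} is a subset $Y$ with $Y\Lambda\subset Y$. Let $\Sigma$ be the set of bijections $\sigma:\dom\sigma\to\ran\sigma$ between right ideals such that
\[
s(\sigma(\lambda))=s(\lambda)\quad\text{and}\quad \sigma(\lambda\mu)=\sigma(\lambda)\mu
\qquad\text{for }\lambda\in\dom\sigma,\ \mu\in s(\lambda)\Lambda .
\]
This is an inverse semigroup, ordered by restriction, whose idempotents are the maps $\id_Y$. The set $\Fix\sigma$ of fixed points of $\sigma$ is a right ideal. For $V\subset\Lambda$ we write $\sigma(V)$ for $\sigma(V\cap\dom\sigma)$.

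Each path $\lambda$ gives $\sigma_\lambda\in\Sigma$, mapping $s(\lambda)\Lambda$ onto $\lambda\Lambda$ by $\mu\mapsto\lambda\mu$. The \emph{inverse hull} $S$ is the inverse subsemigroup generated by the $\sigma_\lambda$ and the empty map, and $S^1:=S\cup\{\id_\Lambda\}$. Domains of elements of $S$ are called \emph{constructible} right ideals. They are closed under finite intersections. Each nonempty one lies in a single $v\Lambda$, and is obtained from some $w\Lambda$ by applying finitely many maps $\sigma_\lambda^{\pm1}$.

We call $\Lambda$ \emph{finitely aligned} if each $\lambda\Lambda\cap\mu\Lambda$ is a finite, possibly empty, union of principal right ideals $\nu\Lambda$. Every constructible right ideal is then such a union.

\subsection{The path groupoid}\label{sec:groupoid}

We follow \cite{Sp,Li}. Let $\Rr$ be the ring of sets generated by the constructible right ideals. Let $\Omega$ be the spectrum of the closed span of $\{1_V:V\in\Rr\}$ in $\ell^\infty(\Lambda)$. The sets $V\in\Rr$ correspond to the compact open sets $\widehat V\subset\Omega$. Each $\sigma\in S$ induces a homeomorphism $\omega\mapsto\sigma\omega$ of $\widehat{\dom\sigma}$ onto $\widehat{\ran\sigma}$.

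The \emph{path groupoid} $\Gg_\Lambda$ consists of the germs $[\sigma,\omega]$ with $\sigma\in S$ and $\omega\in\widehat{\dom\sigma}$. Here $[\sigma,\omega]=[\tau,\omega]$ if $\sigma\id_Y=\tau\id_Y$ for some constructible $Y$ with $\omega\in\widehat Y$. The product is $[\sigma,\tau\omega][\tau,\omega]=[\sigma\tau,\omega]$. This is an \'etale groupoid with unit space $\Omega$. It is covered by the compact open bisections $U_\sigma:=\{[\sigma,\omega]:\omega\in\widehat{\dom\sigma}\}$, which satisfy $U_\sigma U_\tau=U_{\sigma\tau}$ and
\begin{equation}\label{eq:units}
U_\sigma\cap\Omega=\bigcup\{\widehat Y: Y\text{ is constructible and }Y\subset\Fix\sigma\}.
\end{equation}

In general $\Gg_\Lambda$ is not Hausdorff, but it is if $\Lambda$ is cancellative and finitely aligned. Indeed, if $\dom\sigma=\bigcup_{i\le n}\lambda_i\Lambda$, then right cancellation shows that $\Fix\sigma$ is the union of those $\lambda_i\Lambda$ with $\sigma(\lambda_i)=\lambda_i$. So each $U_\sigma\cap\Omega$ is compact, and the unit space is closed.

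The \emph{boundary} $\partial\Omega$ is the closure of the set of $\omega$ for which $\{Y:\omega\in\widehat Y\}$ is a maximal filter of nonempty constructible right ideals. It is invariant, and $\partial\Gg_\Lambda$ denotes the reduction of $\Gg_\Lambda$ to it. For $V\in\Rr$,
\begin{equation}\label{eq:boundary}
\widehat V\cap\partial\Omega\neq\emptyset\iff V\text{ contains a principal right ideal}.
\end{equation}
To see this, note that each $\lambda\Lambda$ belongs to a maximal filter, and by compactness this filter comes from a point of $\Omega$. Conversely, at such a point $\omega$, maximality implies that the sets $\widehat Y\ni\omega$ with $Y$ constructible form a neighbourhood base.

For a finitely aligned $k$-graph, $\Gg_\Lambda$ is the path groupoid of \cite{FMY}. If the $k$-graph is row-finite with no sources, then $\partial\Gg_\Lambda$ is the infinite-path groupoid of \cite{KP} used in \cite{DKPS}.

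\subsection{Fell bundles and their essential algebras}\label{sec:ess}

We recall the construction of \cite[Sections 4 and 7]{KM}, in the form of a formula that we take as the definition.

A \emph{Fell bundle over $S^1$} will mean a family $(C_\sigma)_{\sigma\in S^1}$ of closed subspaces of a $C^*$-algebra such that $C_\sigma C_\tau\subset C_{\sigma\tau}$, $C_\sigma^*=C_{\sigma^{-1}}$, and $C_\tau\subset C_\sigma$ for $\tau\le\sigma$. Put $C:=C_{\id_\Lambda}$. The closed span $I_\sigma$ of the $C_e$ with $e\le\sigma$ idempotent is an ideal of $C$, and $K_\sigma:=I_\sigma\oplus I_\sigma^\perp$ is an essential ideal. For $b\in C_\sigma$, let $\EL(b)$ be the multiplier $k\oplus k'\mapsto bk$ of $K_\sigma$.

The algebraic direct sum $\Gamma:=\bigoplus_\sigma C_\sigma$ is a $*$-algebra. For $f=(b_\sigma)\in\Gamma$, the sum $\EL(f):=\sum\EL(b_\sigma)$ is a multiplier of the essential ideal $\bigcap_{b_\sigma\ne0}K_\sigma$, and $\|\EL(f)\|$ denotes its norm as such. The \emph{essential algebra} $C^*_{\ess}(S^1,(C_\sigma))$ is the Hausdorff completion of $\Gamma$ in the $C^*$-seminorm
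\begin{equation}\label{eq:essnorm}
\|f\|_{\ess}:=\sup\{\|\EL(h^*f^*fh)\|^{1/2}:h\in\Gamma,\ \|\EL(h^*h)\|\le1\}.
\end{equation}

A \emph{Fell bundle $E$ over $\Gg_\Lambda$} is as in \cite{Kum}, except that the norm need only be upper semicontinuous. It need not be saturated, and fibres may be zero. Let $C_\sigma$, for $\sigma\in S$, be the space of continuous sections over $U_\sigma$, extended by zero, and let $C:=C_0(\Omega,E)$. Under convolution these form a Fell bundle over $S^1$, and $C^*_{\ess}(\Gg_\Lambda,E)$ is its essential algebra.

By \eqref{eq:units}, $I_\sigma$ consists of the sections in $C$ that vanish off $U_\sigma\cap\Omega$. So $\EL(f)$ is pointwise multiplication by the restriction to $\Omega$ of the section $\sum b_\sigma$. Hence $C^*_{\ess}(\Gg_\Lambda,E)$ is a Hausdorff completion of the usual convolution algebra, and $C_0(\Omega)$ acts on it by multipliers. If $\Gg_\Lambda$ is Hausdorff, then the restriction belongs to $C$ and \eqref{eq:essnorm} is the reduced norm, so $C^*_{\ess}(\Gg_\Lambda,E)=C^*_r(\Gg_\Lambda,E)$. The same definitions apply to $\partial\Gg_\Lambda$, for which the trivial line bundle gives the quotient $C^*_{\ess}(\partial\Gg_\Lambda)$ of $C^*_r(\partial\Gg_\Lambda)$.

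\subsection{$C^*$-envelopes}

A \emph{$C^*$-cover} of an operator algebra is a $C^*$-algebra generated by a completely isometric copy of it. There is a cover, the \emph{$C^*$-envelope}, onto which every cover maps by a homomorphism identifying the two copies \cite[Proposition 4.3.5]{BL}. So a cover is the envelope if each of its homomorphisms that is completely isometric on the operator algebra is injective. Homomorphisms of $C^*$-algebras always preserve adjoints.

\section{$\Lambda$-systems and their $C^*$-algebras}\label{sec:systems}

\subsection{$\Lambda$-systems and the Fock representation}

The following is \cite[Definition 3.1.1]{DKPS}, with the $k$-graph replaced by $\Lambda$.

\begin{dfn}
A \emph{$\Lambda$-system} $X$ consists of $C^*$-algebras $A_v$ for $v\in\Lambda^0$, right Hilbert $A_{s(\lambda)}$-modules $X_\lambda$ with left actions $\phi_\lambda:A_{r(\lambda)}\to\mathcal L(X_\lambda)$ for $\lambda\in\Lambda$, and associative bilinear products $X_\lambda\times X_\mu\to X_{\lambda\mu}$ for composable $\lambda,\mu$. We require that
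\begin{enumerate}
\item $X_v$ is the identity correspondence $A_v$, and the products with $X_v$ are the module actions; and
\item if $\lambda\notin\Lambda^0$, the product induces a unitary $X_\lambda\otimes_{A_{s(\lambda)}}X_\mu\to X_{\lambda\mu}$.
\end{enumerate}
We put $xy:=0$ if $x\in X_\lambda$, $y\in X_\mu$ and $s(\lambda)\neq r(\mu)$.
\end{dfn}

Fix a $\Lambda$-system $X$ for Sections~\ref{sec:systems} and~\ref{sec:bundle}. The $\phi_\lambda$ may be degenerate, non-injective and non-compact, and the $X_\lambda$ need not be full.

Let $A:=\bigoplus_vA_v$. Let $\Ff:=\bigoplus_\lambda X_\lambda$, a Hilbert $A$-module, and let $\Ff_0$ be the algebraic direct sum. For $V\subset\Lambda$, let $Q_V$ be the projection onto $\bigoplus_{\lambda\in V}X_\lambda$.

By left cancellation, each $x\in X_\lambda$ defines an adjointable operator $t(x):y\mapsto xy$ on $\Ff$. If $\lambda\in\Lambda^0$, its adjoint is $t(x^*)$. Otherwise its adjoint vanishes on $X_\nu$ for $\nu\notin\lambda\Lambda$ and sends $x'y$ to $\langle x,x'\rangle y$ for $x'\in X_\lambda$. We extend $t$ linearly to $\Ff_0$ and continuously to $A$. Then $t(x)t(y)=t(xy)$, and $t(x)^*t(x')=t(\langle x,x'\rangle)$ for $x,x'\in X_\lambda$. The \emph{tensor algebra} $\Tt^+$ is the closure of $t(\Ff_0)$, and $\Tt:=C^*(\Tt^+)$.

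\begin{dfn}
For $\sigma\in\Sigma$, let $\Mm_\sigma$ be the set of $T\in\mathcal L(\Ff)$ such that both $(R,\rho)=(T,\sigma)$ and $(R,\rho)=(T^*,\sigma^{-1})$ satisfy the following conditions.
\begin{enumerate}
\item $RX_\lambda\subset X_{\rho(\lambda)}$ for $\lambda\in\dom\rho$, and $RX_\lambda=0$ for all other $\lambda$.
\item $R(xy)=(Rx)y$ whenever $\lambda\in\dom\rho$, $x\in X_\lambda$ and $y\in\Ff_0$.
\end{enumerate}
\end{dfn}

We have $\Mm_\sigma\Mm_\tau\subset\Mm_{\sigma\tau}$ and $\Mm_\sigma^*=\Mm_{\sigma^{-1}}$. So the closed span $\Mm$ of the $\Mm_\sigma$ is a $C^*$-algebra, and so is the closed span $\Dd$ of the $\Mm_{\id_Y}$. For $T\in\Mm_\sigma$ and $V\subset\Lambda$,
\begin{equation}\label{eq:commute}
Q_VT=TQ_{\sigma^{-1}(V)}.
\end{equation}
For every right ideal $Y$ we have $Q_Y\in\Mm_{\id_Y}$, and the formulae above give $t(X_\lambda)\subset\Mm_{\sigma_\lambda}$.

A \emph{word} is a nonempty product of operators $t(x)$ and $t(x)^*$, with each $x$ in some $X_\lambda$. Its \emph{type} is the corresponding product $\tau\in S$ of the $\sigma_\lambda^{\pm1}$. A word of type $\tau$ lies in $\Mm_\tau$, and the words span a dense subspace of $\Tt$.

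Let $\Phi(T):=\sum_\lambda Q_{\{\lambda\}}TQ_{\{\lambda\}}$ be the diagonal part of $T\in\mathcal L(\Ff)$. Then
\begin{equation}\label{eq:Phi}
\Phi(T)=TQ_{\Fix\sigma}\in\Mm_{\id_{\Fix\sigma}}\qquad\text{for }T\in\Mm_\sigma .
\end{equation}
So $\Phi$ restricts to a conditional expectation of $\Mm$ onto $\Dd$. For $x\in X_\lambda$ and $\mu\in s(\lambda)\Lambda$ we have $t(x)Q_{\{\mu\}}=Q_{\{\lambda\mu\}}t(x)$. Hence
\begin{equation}\label{eq:Phiconj}
\Phi(t(y)^*Tt(x))=t(y)^*\Phi(T)t(x)\qquad\text{for }x,y\in X_\lambda,\ T\in\Mm .
\end{equation}

\subsection{The $C^*$-algebra of a $\Lambda$-system}\label{sec:algebra}

\begin{dfn}
A vector $x\in X_\lambda$ \emph{decides} a right ideal $Y$ if $\lambda\in Y$ or $Q_Yt(x)=0$. For a finite set $F$ of right ideals, $N_F(\lambda)$ is the set of $x\in X_\lambda$ that decide every member of $F$, and $N_F:=\bigcup_\lambda N_F(\lambda)$.
\end{dfn}

\begin{lem}\label{lem:decide}
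Let $F$ be a finite set of right ideals, and fix $x\in X_\lambda$ and $T\in\Mm_\sigma$.
\begin{enumerate}
\item $N_F(\lambda)$ is a closed submodule of $X_\lambda$ that is invariant under $\mathcal L(X_\lambda)$.
\item If $x\neq0$, there are $\mu$ and $y\in X_\mu$ with $0\neq xy\in N_F$.
\item If $x$ decides $\dom\sigma$, then $Tt(x)=t(Tx)$.
\item If $x$ decides $\sigma^{-1}(Y)$ for each $Y\in F$, then $Tx\in N_F$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $\langle xy,xy\rangle=\langle y,\langle x,x\rangle y\rangle$, we have $xX_\mu=0$ if and only if $\langle x,x\rangle\in\ker\phi_\mu$. So $N_F(\lambda)=\{x:\langle x,x\rangle\in J\}=X_\lambda J$. Here $J$ is the intersection of the ideals $\ker\phi_\mu$ over those $\mu$ such that $\lambda\mu\in Y$ and $\lambda\notin Y$ for some $Y\in F$.

(2) If a vector decides $Y$, then so does each of its right multiples. Start with the nonzero multiple $x\langle x,x\rangle$. If the current multiple $x'\in X_\nu$ does not decide $Y\in F$, then $x'y\ne0$ for some $y\in X_\mu$ with $\nu\mu\in Y$, and $x'y$ decides $Y$. Treat the members of $F$ in turn.

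(3) If $\lambda\in\dom\sigma$, this is part of the definition of $\Mm_\sigma$. Otherwise $Tx=0$ and $Tt(x)=TQ_{\dom\sigma}t(x)=0$.

(4) We may assume that $\lambda\in\dom\sigma$, since otherwise $Tx=0$. Fix $Y\in F$. If $\sigma(\lambda)\notin Y$, then $\lambda\notin\sigma^{-1}(Y)$. So (3) and \eqref{eq:commute} give $Q_Yt(Tx)=TQ_{\sigma^{-1}(Y)}t(x)=0$.
\end{proof}

For $T\in\Mm$ define
\[
p_F(T):=\sup\{\|Tx\|:x\in N_F,\ \|x\|\le1\},\qquad p(T):=\inf_Fp_F(T).
\]
The seminorms $p_F$ decrease as $F$ increases, so $p$ is a seminorm dominated by the norm. Let $\Jj:=\{T\in\Mm:p(T)=0\}$.

\begin{prop}\label{prop:ideal}
The set $\Jj$ is a closed two-sided ideal of $\Mm$. Let $q:\Mm\to\Qq:=\Mm/\Jj$ be the quotient map, and let $\psi:=q\circ t$.
\begin{enumerate}
\item For $D\in\Dd$ we have $\|q(D)\|=p(D)$.
\item $\Phi$ descends to a faithful conditional expectation $\overline\Phi:\Qq\to q(\Dd)$.
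\item $\psi$ is injective on $A$, and hence isometric on each $X_\lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly $\Jj$ is a closed left ideal. For $R\in\Mm_\sigma$, Lemma~\ref{lem:decide}(4) gives $p(TR)\le p(T)\|R\|$. So $\Jj$ is a right ideal as well.

(1) By Lemma~\ref{lem:decide}(1), $\Dd$ acts by adjointable operators on each $N_F(\lambda)$, and $p_F(D)$ is the supremum over $\lambda$ of the norms of these operators. So the $p_F$, and hence $p$, are $C^*$-seminorms on $\Dd$. The $C^*$-seminorms $p$ and $\|q(\cdot)\|$ on $\Dd$ have the same kernel, so they are equal.

(2) For $x\in X_\lambda$ we have $\Phi(T)x=Q_{\{\lambda\}}Tx$. So $p(\Phi(T))\le p(T)$, and $\Phi$ descends. Also $\langle Tx,Tx\rangle=\langle x,\Phi(T^*T)x\rangle$, whence
\begin{equation}\label{eq:pPhi}
p(T)^2=p(\Phi(T^*T))=\|\overline\Phi(q(T)^*q(T))\|.
\end{equation}
Thus $\overline\Phi$ is faithful.

(3) Fix $0\ne a\in A_v$ and $F$. Lemma~\ref{lem:decide}(2) gives $y$ with $0\neq y':=a^*y\in N_F$. Then $ay'\neq0$, because $\langle y',y'\rangle=\langle y,ay'\rangle$. So $p_F\circ t$ is a $C^*$-norm on $A_v$, and $p(t(a))=\|a\|$. The algebras $t(A_v)$ are mutually orthogonal, so $\psi$ is injective on $A$. Finally, $\psi(x)^*\psi(x)=\psi(\langle x,x\rangle)$.
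\end{proof}

\begin{dfn}
The \emph{$C^*$-algebra of $X$} is $C^*(X):=q(\Tt)\cong\Tt/(\Tt\cap\Jj)$.
\end{dfn}

The next lemma provides three ways of testing elements of $\Qq$.

\begin{lem}\label{lem:test}
Let $F$ be a finite set of right ideals.
\begin{enumerate}
\item If $D\in\operatorname{span}\bigcup_{Y\in F}\Mm_{\id_Y}$, then $\|q(D)\|=p_F(D)$.
\item If $T\in\Qq$ and $T\psi(x)=0$ for all $x\in N_F$, then $T=0$.
\item Let $C\subset q(\Dd)$ be a $C^*$-subalgebra containing $\psi(X_\lambda)\psi(X_\lambda)^*$ for every $\lambda$, and let $K$ be an essential ideal of $C$. Then every $d\in q(\Dd)$ satisfies $\|d\|=\sup\{\|dk\|:k\in K,\ \|k\|\le1\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $x\in N_F(\lambda)$ we have $Dx\in X_\lambda$, and $q(D)\psi(x)=\psi(Dx)$ by Lemma~\ref{lem:decide}(3). So $\|Dx\|\le\|q(D)\|\,\|x\|$. Thus $p_F(D)\le\|q(D)\|=p(D)\le p_F(D)$.

(2) We first observe that
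\begin{equation}\label{eq:testx}
\|d\|=\sup\{\|d\psi(x)\|:x\in N_F,\ \|x\|\le1\}\qquad\text{for }d\in q(\Dd).
\end{equation}
Indeed, if $d=q(D)$ with $D$ in the span of finitely many $\Mm_{\id_Y}$, then (1) applies to a finite set $F'\supset F$, and $N_{F'}\subset N_F$. The general case follows by continuity. Now let $d:=\overline\Phi(T^*T)^{1/2}$. By \eqref{eq:Phiconj}, $\psi(x)^*d^2\psi(x)=0$ for all $x\in N_F$. So $d=0$ by \eqref{eq:testx}, and $T=0$ by faithfulness.

(3) Write $\|d\|_K$ for the supremum. By continuity we may assume that $d=q(D)$ with $D$ and $F$ as in (1). Fix $x\in N_F$ with $\|x\|\le1$. The element $c:=d\psi(x)\psi(x)^*=\psi(Dx)\psi(x)^*$ belongs to $C$. Since $K$ is essential, $\|c\|=\|c\|_K\le\|d\|_K$. Hence
\[
\|Dx\|^2=\|\psi(Dx)\psi(Dx)^*\|=\|cd^*\|\le\|d\|_K\|d\|.
\]
Taking the supremum over $x$ and using (1) gives $\|d\|\le\|d\|_K$. The reverse inequality is clear.
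\end{proof}

\subsection{The uniqueness theorem}\label{sec:unique}

For $\xi\in\Ff_0$ we write $\xi_\lambda$ for its component in $X_\lambda$. Condition (b) below takes the place of a gauge action.

\begin{thm}\label{thm:unique}
Let $\pi$ be a homomorphism from $\Tt$ to a $C^*$-algebra. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\|q(R)\|\le\|\pi(R)\|$ for all $R\in\Tt^+$;
\item[(b)] $\pi\circ t$ is injective on $A$, and $\|\pi(t(\xi_\lambda))\|\le\|\pi(t(\xi))\|$ for all $\xi\in\Ff_0$ and $\lambda\in\Lambda$.
\end{itemize}
Then $\ker\pi\subset\Jj$, so there is a homomorphism $\pi(\Tt)\to C^*(X)$ taking each $\pi(t(x))$ to $\psi(x)$.
\end{thm}
\begin{proof}
Let $T$ be a sum of words of types $\tau_1,\dots,\tau_n$, and let $F$ consist of the right ideals $\dom\tau_i$ and $\Fix\tau_i$. Fix $x\in N_F(\lambda)$ with $\|x\|\le1$, and put $\xi:=Tx\in\Ff_0$. Then $\xi_\lambda=\Phi(T)x$. By Lemma~\ref{lem:decide}(3) and \eqref{eq:Phi},
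\[
Tt(x)=t(\xi)\qquad\text{and}\qquad\Phi(T)t(x)=t(\xi_\lambda).
\]

We claim that $\|\xi_\lambda\|\le\|\pi(t(\xi))\|$. Under (b) this holds because $\pi\circ t$ is isometric on $X_\lambda$. Under (a), equation \eqref{eq:Phiconj} gives $\overline\Phi(\psi(\xi_\lambda)^*\psi(\xi))=\psi(\langle\xi_\lambda,\xi_\lambda\rangle)$. So $\|\xi_\lambda\|^2\le\|\xi_\lambda\|\,\|\psi(\xi)\|\le\|\xi_\lambda\|\,\|\pi(t(\xi))\|$, which proves the claim.

It follows that $\|\Phi(T)x\|\le\|\pi(T)\pi(t(x))\|\le\|\pi(T)\|$, and so $p(\Phi(T))\le\|\pi(T)\|$. By continuity this holds for all $T\in\Tt$. If $\pi(T)=0$, applying it to $T^*T$ and using \eqref{eq:pPhi} gives $p(T)=0$.
\end{proof}

\begin{thm}\label{thm:envelope}
The algebra $C^*(X)$ is the $C^*$-envelope of the closure of $q(\Tt^+)$. If $\Lambda$ is cancellative, then $q$ is completely isometric on $\Tt^+$, so $C^*(X)$ is the $C^*$-envelope of $\Tt^+$.
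\end{thm}
\begin{proof}
If a homomorphism $\pi$ of $C^*(X)$ is isometric on $q(\Tt^+)$, then $\pi\circ q$ satisfies Theorem~\ref{thm:unique}(a), so $\pi$ is injective. This proves the first statement.

Suppose that $\Lambda$ is cancellative. For $\lambda\ne\mu$ the map $\sigma_\lambda^{-1}\sigma_\mu$ has no fixed point. So \eqref{eq:Phi} gives $\overline\Phi(\psi(\xi)^*\psi(\xi))=\psi(\langle\xi,\xi\rangle)$ for $\xi\in\Ff_0$. The same formula holds for columns $\xi\in\Ff_0^n$, with $\psi$ applied entrywise. Let $R$ be an $n\times n$ matrix over $t(\Ff_0)$. Then $q(R)\psi(\xi)=\psi(R\xi)$, so
\[
\psi(\langle R\xi,R\xi\rangle)=\overline\Phi\big(\psi(\xi)^*q(R)^*q(R)\psi(\xi)\big)\le\|q(R)\|^2\,\psi(\langle\xi,\xi\rangle).
\]
As $\psi$ is isometric on $A$, we obtain $\|R\xi\|\le\|q(R)\|\,\|\xi\|$. Hence $\|R\|\le\|q(R)\|$.
\end{proof}

\section{Construction of the Fell bundles}\label{sec:bundle}

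\subsection{The bundles over the inverse hull}

If $V$ is a right ideal or a member of $\Rr$, then $Q_V\in\Dd$, and we write $z_V:=q(Q_V)$. These projections are central in $q(\Dd)$.

An \emph{extended word} is an operator $Q_YW$, where $W$ is a word of some type $\tau$ and $Y$ is constructible; its type is $\id_Y\tau$. Every word is an extended word. By \eqref{eq:commute}, products and adjoints of extended words are extended words of the expected types. For $\sigma\in S^1$ let
\begin{align*}
B_\sigma&:=\overline{\operatorname{span}}\{q(W):W\text{ is a word of type }\tau\le\sigma\},\\
\widetilde B_\sigma&:=\overline{\operatorname{span}}\{q(W):W\text{ is an extended word of type }\tau\le\sigma\}.
\end{align*}
Both families are Fell bundles over $S^1$ inside $\Qq$. The first spans a dense subspace of $C^*(X)$. We write $\widetilde C^*(X)$ for the closed span of the second, so that $C^*(X)\subset\widetilde C^*(X)$.

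\begin{prop}\label{prop:ess}
Summation induces isomorphisms
\[
C^*_{\ess}(S^1,(B_\sigma))\cong C^*(X)\qquad\text{and}\qquad C^*_{\ess}(S^1,(\widetilde B_\sigma))\cong\widetilde C^*(X).
\]
\end{prop}
\begin{proof}
Let $(C_\sigma)$ be either family, let $\mathcal A$ be its closed span, and use the notation of Section~\ref{sec:ess}. Note that $C\subset q(\Dd)$ satisfies the hypothesis of Lemma~\ref{lem:test}(3).

Fix $\sigma$ and put $z:=z_{\Fix\sigma}$. If $\tau\le\sigma$, then $\Fix\tau=\dom\tau\cap\Fix\sigma$. So \eqref{eq:Phi} gives $\overline\Phi(b)=bz$ for all $b\in C_\sigma$. Clearly $zk=k$ for $k\in I_\sigma$. We claim that $zk=0$ for $k\in I_\sigma^\perp$. Let $x\in X_\lambda$ decide $\Fix\sigma$. If $\lambda\notin\Fix\sigma$, then $z\psi(x)=0$. If $\lambda\in\Fix\sigma$, then $\psi(x)\psi(x)^*\in C_{\id_{\lambda\Lambda}}\subset I_\sigma$, so $k\psi(x)=0$. In both cases $zk\psi(x)=kz\psi(x)=0$, and Lemma~\ref{lem:test}(2) proves the claim.

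Thus $\EL(b)k=\overline\Phi(b)k$ for $b\in C_\sigma$ and $k\in K_\sigma$. By linearity and Lemma~\ref{lem:test}(3),
\begin{equation}\label{eq:ELPhi}
\|\EL(f)\|=\big\|\overline\Phi\big({\textstyle\sum_\sigma b_\sigma}\big)\big\|\qquad\text{for all }f=(b_\sigma)\in\Gamma.
\end{equation}

For $R\in\mathcal A$ put $\|R\|_2:=\|\overline\Phi(R^*R)\|^{1/2}$. This is a norm because $\overline\Phi$ is faithful. For $T\in\mathcal A$, let $\|T\|_*\le\|T\|$ be the norm of left multiplication by $T$ on $(\mathcal A,\|\cdot\|_2)$. By \eqref{eq:essnorm} and \eqref{eq:ELPhi}, $\|f\|_{\ess}=\|\sum b_\sigma\|_*$.

The Cauchy--Schwarz inequality gives $\|TR\|_2^2\le\|R\|_2\|T^*TR\|_2$, so $\|T\|_*^2\le\|T^*T\|_*$. Hence the submultiplicative seminorm $\|\cdot\|_*$ is a $C^*$-seminorm. If $T\neq0$, then $\|TT^*\|_2\ne0$, so $\|T\|_*\neq0$. Therefore $\|\cdot\|_*$ is a $C^*$-norm on the $C^*$-algebra $\mathcal A$, and it equals the given norm.
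\end{proof}

\subsection{The fibres, operations and topology}

Fix $\sigma\in S$. For $V\in\Rr$, the function $1_V$ is a linear combination of indicator functions of constructible right ideals, so $\widetilde B_\sigma z_V\subset\widetilde B_\sigma$. By \eqref{eq:commute},
\begin{equation}\label{eq:normalise}
bz_V=z_{\sigma(V)}b\qquad\text{for }b\in\widetilde B_\sigma .
\end{equation}
For $\omega\in\widehat{\dom\sigma}$ and $b\in\widetilde B_\sigma$ define
\[
\|b\|_\omega:=\inf\{\|bz_V\|:V\in\Rr,\ \omega\in\widehat V\}.
\]
This is the distance from $b$ to the closed span of $\{c-cz_V:c\in\widetilde B_\sigma,\ \omega\in\widehat V\}$. So the quotient $E_{\sigma,\omega}$ of $\widetilde B_\sigma$ by the null space of $\|\cdot\|_\omega$ is a Banach space.

Suppose that $\rho\le\sigma$ in $S$ and $\omega\in\widehat{\dom\rho}$. The inclusion $\widetilde B_\rho\subset\widetilde B_\sigma$ induces an isometry $E_{\rho,\omega}\to E_{\sigma,\omega}$. It is onto, because $b\in\widetilde B_\sigma$ has the same class as $bz_{\dom\rho}\in\widetilde B_\rho$. The elements of $S$ with a given germ $g$ at $\omega$ form a downward directed set. So these compatible isometries identify all the corresponding spaces $E_{\sigma,\omega}$.

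\begin{dfn}
For $g=[\sigma,\omega]\in\Gg_\Lambda$, let $E_g:=E_{\sigma,\omega}$. For $b\in\widetilde B_\sigma$ and $g\in U_\sigma$, let $\hat b(g)$ be the class of $b$ in $E_g$. Let $E_X:=\bigsqcup_gE_g$.
\end{dfn}

By \eqref{eq:normalise}, for $b\in\widetilde B_\sigma$ and $c\in\widetilde B_\tau$ we have
\begin{equation}\label{eq:fibrenorms}
\|bc\|_\omega\le\|b\|_{\tau\omega}\|c\|_\omega,\qquad\|b^*\|_{\sigma\omega}=\|b\|_\omega,\qquad\|b^*b\|_\omega=\|b\|_\omega^2
\end{equation}
whenever the terms are defined. So there are well-defined operations
\begin{equation}\label{eq:operations}
\hat b(g)\hat c(h):=\widehat{bc}(gh)\qquad\text{and}\qquad\hat b(g)^*:=\widehat{b^*}(g^{-1}).
\end{equation}

For the topology we use the following form of the Fell--Hofmann theorem \cite[Proposition 2.4]{BE}. Consider a family of Banach spaces indexed by a topological space, and a set of sections defined on open subsets. Suppose that every vector is a value of one of these sections, and that each finite linear combination of them has upper semicontinuous norm on its domain. Then there is a unique topology making the family an upper semicontinuous Banach bundle in which the given sections are continuous.

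\begin{lem}\label{lem:sections}
There is a unique topology making $E_X$ an upper semicontinuous Banach bundle in which every $\hat b$ is continuous. For $\sigma\in S$, the map $b\mapsto\hat b$ is an isometry of $\widetilde B_\sigma$ onto the continuous sections over $U_\sigma$. These maps, for idempotent $\sigma$, extend to an isomorphism $\widetilde B_{\id_\Lambda}\cong C_0(\Omega,E_X)$.
\end{lem}
\begin{proof}
The function $\omega\mapsto\|b\|_\omega$ is upper semicontinuous by definition. Suppose that $b_i\in\widetilde B_{\sigma_i}$ and $g\in\bigcap_{i\le n}U_{\sigma_i}$. Choose $\rho\in S$ below every $\sigma_i$ with $g\in U_\rho$. On $U_\rho$, the section $\sum\hat b_i$ is the section of $\sum b_iz_{\dom\rho}\in\widetilde B_\rho$. So the quoted theorem applies.

Fix $b\in\widetilde B_\sigma$ and a number $\delta>\sup_\omega\|b\|_\omega$. By compactness, $\dom\sigma$ is a disjoint union of sets $V_1,\dots,V_n\in\Rr$ with $\|bz_{V_j}\|<\delta$. The $z_{V_j}$ commute with $b^*b$, so $\|b\|=\max_j\|bz_{V_j}\|<\delta$. Hence $b\mapsto\hat b$ is isometric.

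Let $f$ be a continuous section over $U_\sigma$, and let $\varepsilon>0$. At each $g\in U_\sigma$ some $\hat b$ agrees with $f$, and then $\|f-\hat b\|<\varepsilon$ near $g$. By compactness, there are a partition $V_1,\dots,V_n$ of $\dom\sigma$ and elements $b_j$ such that the section of $\sum b_jz_{V_j}$ is uniformly within $\varepsilon$ of $f$. So the isometry is onto.

Finally, let $b$ be a finite sum of elements of spaces $\widetilde B_{\id_Y}$ with $Y$ constructible. Then $b=\sum bz_{V_j}$ for disjoint $V_j\in\Rr$, each contained in a constructible $Y_j$, and $bz_{V_j}\in\widetilde B_{\id_{Y_j}}$. So $\|b\|=\max_j\|bz_{V_j}\|$ is the supremum norm of the associated section over $\Omega$. Every compactly supported continuous section over $\Omega$ arises in this way, which gives the last statement.
\end{proof}

When the left actions are injective, the bundle lives on the boundary.

\begin{lem}\label{lem:injective}
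Suppose that every $\phi_\lambda$ is injective. If $V\in\Rr$ contains no principal right ideal, then $z_V=0$. Consequently $E_g=0$ for $g\notin\partial\Gg_\Lambda$.
\end{lem}
\begin{proof}
Choose a finite set $F$ of constructible right ideals such that $V$ belongs to the ring generated by $F$. Let $0\ne x\in N_F(\lambda)$. By injectivity, $xX_\mu\neq0$ for all $\mu\in s(\lambda)\Lambda$. So each $Y\in F$ either contains $\lambda\Lambda$ or is disjoint from it, and the same is then true of $V$. Hence $\lambda\notin V$, and so $p_F(Q_V)=0$. The last statement follows from \eqref{eq:boundary}.
\end{proof}

\subsection{The main theorems}

\begin{thm}\label{thm:bundle}
With the operations \eqref{eq:operations} and the topology of Lemma~\ref{lem:sections}, $E_X$ is a Fell bundle over $\Gg_\Lambda$. The maps $b\mapsto\hat b$ induce an isomorphism $\widetilde C^*(X)\cong C^*_{\ess}(\Gg_\Lambda,E_X)$.
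\end{thm}
\begin{proof}
The algebraic axioms are inherited from $\Qq$, and the norm axioms are \eqref{eq:fibrenorms}. The element $\hat b(g)^*\hat b(g)$ is positive, being the image of $b^*b$ in a quotient of the $C^*$-algebra $\widetilde B_{\id_{\dom\sigma}}$.

In an upper semicontinuous Banach bundle, a net $e_i\in E_{g_i}$ converges to $\hat b(g)$ if and only if $g_i\to g$ and $\|e_i-\hat b(g_i)\|\to0$. Suppose that $e_i\to\hat b(g)$ and $e_i'\to\hat c(h)$, where $e_i'\in E_{h_i}$ and the pairs $(g_i,h_i)$ are composable. Then \eqref{eq:fibrenorms} gives
\[
\|e_ie_i'-\widehat{bc}(g_ih_i)\|\to0\qquad\text{and}\qquad\|e_i^*-\widehat{b^*}(g_i^{-1})\|\to0.
\]
So multiplication and involution are continuous.

Since $U_\sigma U_\tau=U_{\sigma\tau}$, equation \eqref{eq:operations} says that $b\mapsto\hat b$ carries products to convolutions and preserves adjoints. It also respects the inclusions for $\tau\le\sigma$, since $b=bz_{\dom\tau}$ for $b\in\widetilde B_\tau$. By Lemma~\ref{lem:sections}, it identifies $(\widetilde B_\sigma)$ with the Fell bundle over $S^1$ that defines $C^*_{\ess}(\Gg_\Lambda,E_X)$. Now apply Proposition~\ref{prop:ess}.
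\end{proof}

To say in what sense $E_X$ is optimal, we specify what it means for a bundle to model $X$.

\begin{dfn}
A \emph{groupoid model} for $X$ is a Fell bundle $E'$ over $\Gg_\Lambda$ together with an isomorphism $\theta:C^*(X)\to C^*_{\ess}(\Gg_\Lambda,E')$ such that
\begin{itemize}
\item[(M1)] for $x\in X_\lambda$, the element $\theta(\psi(x))$ is a continuous section over $U_{\sigma_\lambda}$; and
\item[(M2)] $1_{\widehat Y}\,\theta(\psi(a))=0$ whenever $a\in A_v$, $Y$ is constructible, and $aX_\mu=0$ for all $\mu\in Y$.
\end{itemize}
\end{dfn}

If the left actions are injective, then (M2) follows from (M1), because its hypothesis forces $a=0$ or $Y\cap v\Lambda=\emptyset$.

\begin{thm}\label{thm:main}
Let $\Lambda$ be a left-cancellative small category, and let $X$ be any $\Lambda$-system. Then $C^*(X)\cong C^*_{\ess}(S^1,(B_\sigma))$, and there is an injective homomorphism
\[
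\Psi:C^*(X)\to C^*_{\ess}(\Gg_\Lambda,E_X),\qquad\Psi(\psi(x))=\widehat{\psi(x)},
\]
such that $C_0(\Omega)\cdot\Psi(C^*(X))$ spans a dense subspace. The following are equivalent.
\begin{enumerate}
\item $\Psi$ is an isomorphism.
\item $z_Y\psi(A)\subset C^*(X)$ for every constructible right ideal $Y$.
\item $X$ has a groupoid model.
\end{enumerate}
If $\Gg_\Lambda$ is Hausdorff, the essential algebra of $E_X$ is $C^*_r(\Gg_\Lambda,E_X)$.
\end{thm}
\begin{proof}
The first isomorphism is Proposition~\ref{prop:ess}. Let $\Psi$ be the restriction to $C^*(X)$ of the isomorphism of Theorem~\ref{thm:bundle}. Under that isomorphism $z_Y$ acts as $1_{\widehat Y}$, and the density statement follows from the definition of an extended word. The final statement was noted in Section~\ref{sec:ess}.

(2)$\Rightarrow$(1). Each $x\in X_\lambda$ factors as $x'a$ with $x'\in X_\lambda$ and $a\in A_{s(\lambda)}$. By (2), both
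\[
z_Y\psi(x)=\psi(x')z_{\sigma_\lambda^{-1}(Y)}\psi(a)\qquad\text{and}\qquad z_Y\psi(x)^*=z_Y\psi(a^*)\psi(x')^*
\]
belong to $C^*(X)$. Hence so does the image of every extended word, and $\widetilde C^*(X)=C^*(X)$.

(1)$\Rightarrow$(3). The pair $(E_X,\Psi)$ satisfies (M1). It satisfies (M2) because the hypothesis there says that $Q_Yt(a)=0$.

(3)$\Rightarrow$(2). For constructible $Y$, let $m_Y$ be the multiplier of $C^*(X)$ that corresponds under $\theta$ to $1_{\widehat Y}$. Fix $Y$, let $x\in X_\lambda$ decide $Y$, and put $Y':=\sigma_\lambda^{-1}(Y)$. By (M1), $m_Y\psi(x)=\psi(x)m_{Y'}$.

If $\lambda\in Y$, then $Y'=s(\lambda)\Lambda$, so $m_Y\psi(x)=\psi(x)=z_Y\psi(x)$. If $\lambda\notin Y$, then $\langle x,x\rangle X_\mu=0$ for all $\mu\in Y'$. In that case (M2) gives $m_{Y'}\psi(x)^*\psi(x)=0$, so $m_Y\psi(x)=0=z_Y\psi(x)$.

Thus, for $a\in A$, the element $\psi(a)m_Y-\psi(a)z_Y$ of $\Qq$ annihilates $\psi(x)$ for every $x\in N_{\{Y\}}$. By Lemma~\ref{lem:test}(2) it is zero. So $z_Y\psi(a)=\psi(a)z_Y=\psi(a)m_Y\in C^*(X)$.
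\end{proof}

\begin{thm}\label{thm:onto}
The map $\Psi$ is an isomorphism in each of the following cases.
\begin{enumerate}
\item $\Lambda$ is finitely aligned, and each $\phi_\lambda$ takes values in $\Kk(X_\lambda)$.
\item Each $X_\lambda$ is full and nondegenerate, and each $\phi_\lambda$ takes values in $\Kk(X_\lambda)$.
\item Each $\phi_\lambda$ is injective, and $\lambda\Lambda\cap\mu\Lambda\neq\emptyset$ whenever $r(\lambda)=r(\mu)$.
\end{enumerate}
\end{thm}
\begin{proof}
We verify Theorem~\ref{thm:main}(2). Let $\Rr'$ be the set of $V\in\Rr$ with $Q_Vt(A)\subset\Tt$. It contains each $v\Lambda$. It is closed under intersections, since $Q_{V\cap V'}t(aa')=Q_Vt(a)Q_{V'}t(a')$, and hence under finite unions.

Suppose that $\phi_\lambda(a)$ is compact. For $\lambda\notin\Lambda^0$ and $x,y\in X_\lambda$, the operators $Q_{\lambda\Lambda}t(a)$ and $t(x)t(y)^*$ act on $X_{\lambda\mu}\cong X_\lambda\otimes X_\mu$ as $\phi_\lambda(a)\otimes1$ and $\theta_{x,y}\otimes1$, where $\theta_{x,y}$ is the rank-one operator. Both vanish on the other summands of $\Ff$. So
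\begin{equation}\label{eq:compact}
Q_{\lambda\Lambda}t(a)\in\overline{\operatorname{span}}\,t(X_\lambda)t(X_\lambda)^*,
\end{equation}
and this is trivially true for $\lambda\in\Lambda^0$ too.

(1) By \eqref{eq:compact}, $\Rr'$ contains all finite unions of principal right ideals, and so all constructible ones.

(2) It suffices to show that if a constructible $Y$ lies in $\Rr'$, then so do $\sigma_\lambda^{-1}(Y)$ and $\sigma_\lambda(Y)$. Let $x,y\in X_\lambda$. By nondegeneracy, $y=ay'$ with $a\in A$, so $Q_Yt(y)\in\Tt$. Hence
\[
Q_{\sigma_\lambda^{-1}(Y)}t(\langle x,y\rangle)=t(x)^*Q_Yt(y)\in\Tt,
\]
and fullness gives $\sigma_\lambda^{-1}(Y)\in\Rr'$. Factorising $x=x'a$ shows that $t(x)Q_Y\in\Tt$, so $Q_{\sigma_\lambda(Y)}t(x)t(y)^*=t(x)Q_Yt(y)^*\in\Tt$. Since $\sigma_\lambda(Y)\subset\lambda\Lambda$, it follows from \eqref{eq:compact} that $\sigma_\lambda(Y)\in\Rr'$.

(3) Let $Y\subset v\Lambda$ be nonempty and constructible. Then $v\Lambda\setminus Y$ contains no principal right ideal, so $z_Y=z_{v\Lambda}$ by Lemma~\ref{lem:injective}. Thus $z_Y\psi(A)=\psi(A_v)$.
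\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Higher-rank graphs}

Let $\Lambda$ be a $k$-graph with degree map $d$. The product system $(\bigoplus_{d(\lambda)=n}X_\lambda)_{n\in\NN^k}$ of \cite{DKPS} has Fock module $\Ff$ and tensor algebra $\Tt^+$. So if $X$ is nondegenerate, Theorem~\ref{thm:envelope} and \cite[Theorem 5.1]{Se2} identify $C^*(X)$ with Sehnem's covariance algebra of that product system. If the product system is also compactly aligned, this is its Cuntz--Nica--Pimsner algebra \cite{DK}. Theorems~\ref{thm:main} and~\ref{thm:onto}(1) give the following answer to the problem raised in \cite[Remark 3.3.3]{DKPS}.

\begin{cor}
Let $X$ be a system over a finitely aligned $k$-graph $\Lambda$ whose left actions are by compact operators. Then $C^*(X)\cong C^*_r(\Gg_\Lambda,E_X)$.
\end{cor}

We compute some fibres, assuming in addition that $X$ is nondegenerate. Let $W$ be an extended word of type $\tau\le\sigma$. Then $W$ is a norm limit of operators $WQ_{\dom\tau}t(a)$ with $a\in A$. By inclusion--exclusion, $Q_{\dom\tau}$ is a linear combination of projections $Q_{\kappa\Lambda}$ with $\kappa\in\dom\tau$. So \eqref{eq:compact} and Lemma~\ref{lem:decide}(3) give
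\[
\widetilde B_\sigma=\overline{\operatorname{span}}\{\psi(x)\psi(y)^*:\kappa\in\dom\sigma,\ x\in X_{\sigma(\kappa)},\ y\in X_\kappa\}.
\]
Since $\psi$ is injective on $A$, the map $\theta_{x,y}\mapsto\psi(x)\psi(y)^*$ is isometric on $\Kk(X_\kappa,X_{\sigma(\kappa)})$. Multiplying the image of $T$ on the right by $z_{\kappa\nu\Lambda}$ gives the image of $T\otimes1_{X_\nu}$.

If $\omega$ is an infinite path, then the sets $\widehat{\kappa\Lambda}$, for initial segments $\kappa$ of $\omega$, form a neighbourhood base at $\omega$. Therefore
\[
E_{[\sigma,\omega]}=\varinjlim_\kappa\Kk(X_\kappa,X_{\sigma(\kappa)}),
\]
where $\kappa$ runs over the initial segments in $\dom\sigma$, and the connecting maps need not be injective.

The fibres over finite paths record the failure of injectivity. For example, let $\Lambda$ be a row-finite $1$-graph and $v$ a vertex. Then $\{v\}\in\Rr$, so $v$ is an isolated point of $\Omega$, and the fibre there is $\psi(A_v)z_{\{v\}}$. An element of $A_v$ decides $e\Lambda$ for every edge $e$ with range $v$ exactly when it lies in $J_v:=\bigcap_e\ker\phi_e$. So Lemma~\ref{lem:test}(1) shows that the fibre is $A_v/J_v^\perp$, the quotient by Katsura's ideal \cite{Kat}.

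\begin{rmk}
Suppose that $X$ is regular, and fix $v\in\Lambda^0$ and $n\in\NN^k$. The set $V:=v\Lambda\setminus\bigcup_{d(\lambda)=n}\lambda\Lambda$ contains no principal right ideal, so $z_V=0$ by Lemma~\ref{lem:injective}. The identity $\psi(a)z_V=0$ for $a\in A_v$ is the Cuntz--Pimsner relation of \cite[Definition 3.2.1]{DKPS}. The gauge unitaries on $\Ff$ preserve each $N_F$, so they induce a gauge action on $C^*(X)$.

The gauge-invariant uniqueness theorem \cite[Theorem 3.3.1]{DKPS} says that a covariant representation which is injective on each $A_v$ and carries a gauge action is faithful on the algebra $C^*(A,X,\chi)$ defined there. So $C^*(A,X,\chi)\cong C^*(X)$. The bundle $E_X$ vanishes off $\partial\Gg_\Lambda$, and on $\partial\Gg_\Lambda$ it has the same fibres and generating sections as the bundle of \cite{DKPS}. We thus recover \cite[Theorem 4.3.6]{DKPS}.
\end{rmk}

\subsection{Operator algebras of categories}

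Let $\Lambda$ be any left-cancellative small category, and let $X_\lambda=\CC$ for all $\lambda$, with the usual multiplication. We may view $\Ff$ as $\ell^2(\Lambda)$. Each $\sigma\in S$ gives a partial isometry $L_\sigma$ sending $\delta_\lambda$ to $\delta_{\sigma(\lambda)}$ for $\lambda\in\dom\sigma$. The tensor algebra is the operator algebra $\mathcal A_\lambda(\Lambda)$ of \cite{BBD}, generated by the $L_{\sigma_\mu}$.

\begin{cor}\label{cor:Li}
For every cancellative small category $\Lambda$, the $C^*$-envelope of $\mathcal A_\lambda(\Lambda)$ is canonically isomorphic to $C^*_{\ess}(\partial\Gg_\Lambda)$. It is therefore canonically isomorphic to $C^*_r(\partial\Gg_\Lambda)$ if and only if the quotient map $C^*_r(\partial\Gg_\Lambda)\to C^*_{\ess}(\partial\Gg_\Lambda)$ is injective. This holds whenever $\partial\Gg_\Lambda$ is Hausdorff, and in particular whenever $\Lambda$ is finitely aligned.
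\end{cor}
\begin{proof}
Each $z_{\lambda\Lambda}=\psi(1_\lambda)\psi(1_\lambda)^*$ is nonzero, where $1_\lambda$ is the unit vector of $X_\lambda$. So by Lemma~\ref{lem:injective} and \eqref{eq:boundary}, $z_V\neq0$ if and only if $\widehat V$ meets $\partial\Omega$. An extended word of type $\tau\le\sigma$ is a scalar multiple of $L_\sigma Q_{\dom\tau}$. Hence $E_{[\sigma,\omega]}$ is spanned by the class of $q(L_\sigma)$, which has norm $1$ if $\omega\in\partial\Omega$ and is zero otherwise.

These classes are multiplicative, so $E_X$ is the trivial line bundle over $\partial\Gg_\Lambda$, extended by zero. Its essential algebra is $C^*_{\ess}(\partial\Gg_\Lambda)$. Now apply Theorems~\ref{thm:onto}(2) and~\ref{thm:envelope}.
\end{proof}

Right cancellation cannot be omitted here or from Theorem~\ref{thm:envelope}. Consider the category generated by distinct arrows $\alpha,\beta:w\to v$ and an arrow $\gamma:u\to w$, subject to $\alpha\gamma=\beta\gamma$. The element $L_{\sigma_\alpha}-L_{\sigma_\beta}$ of $\Tt^+$ is nonzero. It is supported on $\delta_w$, which does not decide $\gamma\Lambda$, so it lies in $\Jj$.

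\subsection{A $2$-graph for which the reduced algebra is too large}

The mechanism in this example is familiar from non-Hausdorff groupoids of left-cancellative monoids \cite{NS,Sch}. What we need is an instance that is cancellative.

Let $g=(g_1,g_2)$ range over $\{0,1\}^2$, $n$ over $\NN$, and $l$ over $\ZZ/2\ZZ$. Put $g(n):=g_1$ for odd $n$ and $g(n):=g_2$ for even $n$. Take vertices $u_g$, $v$, $w$ and $y_n$, and edges
\begin{align*}
\alpha_g:w\to u_g,\quad e_{n,l}:y_n\to v&\qquad\text{of degree }(1,0),\\
\beta_g:v\to u_g,\quad f_{n,l}:y_n\to w&\qquad\text{of degree }(0,1).
\end{align*}
The rules $\beta_ge_{n,l}=\alpha_gf_{n,l+g(n)}$ match the two kinds of two-coloured path bijectively, so they define a $2$-graph $\Lambda$. The map $\tau_g:=\sigma_{\alpha_g}^{-1}\sigma_{\beta_g}$ has domain $Y:=\{e_{n,l}:n,l\}$ and sends $e_{n,l}$ to $f_{n,l+g(n)}$.

For fixed $n$ and $l$, the path $\tau_g(e_{n,l})$ depends on only one coordinate of $g$. So $\sum_g(-1)^{g_1+g_2}L_{\tau_g}=0$. Hence the function
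\[
h:=\sum_g(-1)^{g_1+g_2}1_{U_{\tau_g}\cap\partial\Gg_\Lambda}
\]
is zero in $C^*_{\ess}(\partial\Gg_\Lambda)$. We show that it is a nonzero function, and so is nonzero in $C^*_r(\partial\Gg_\Lambda)$.

Since $e_{n,0}\Lambda=\{e_{n,0}\}$, evaluation at $e_{n,0}$ is a point of $\partial\Omega$. Let $\omega\in\widehat Y\cap\partial\Omega$ be a cluster point of this sequence. Suppose that $\omega\in\widehat Z$, where $Z$ is the domain of a product of maps $\sigma_\lambda^{\pm1}$. Then $Z$ contains infinitely many $e_{n,0}$.

No $\lambda$ in the product has source $y_n$, since otherwise every path in $Z$ would have source $y_n$. So each $\lambda$ is one of $u_g,v,w,\alpha_g,\beta_g$. On each of the sets $Y$, $\{f_{n,l}:n,l\}$ and $\beta_gY$, the corresponding map $\sigma_\lambda^{\pm1}$ is either nowhere defined or a bijection onto one of these sets. Hence $Y\subset Z$.

The four maps $\tau_g$ are distinct on $Y$, so the four germs $[\tau_g,\omega]$ are distinct, and $h([\tau_{(0,0)},\omega])=1$. By Corollary~\ref{cor:Li}, the $C^*$-envelope of $\mathcal A_\lambda(\Lambda)$ is the quotient of $C^*_r(\partial\Gg_\Lambda)$ by a nonzero ideal.

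\subsection{A system with no groupoid model}\label{sec:Oinfty}

Let $\Lambda$ be the $1$-graph with one vertex and two loops $\alpha$ and $\beta$. Let $A=\CC$ and $X_\alpha=X_\beta=\ell^2(\NN)$, and let the remaining $X_\lambda$ be the tensor products of these. This system satisfies all of the regularity conditions except that the left actions are not compact.

Orthonormal bases of $X_\alpha$ and $X_\beta$ give isometries $u_n$ and $w_n$ with mutually orthogonal ranges that generate $C^*(X)$. So $C^*(X)\cong\mathcal O_\infty$. It is densely spanned by elements $T=T_1T_2^*$, where $T_1$ and $T_2$ are possibly empty products of these isometries. Unless both products are empty, $u_n^*Tu_n=w_n^*Tw_n=0$ for large $n$. Hence
\[
\|u_n^*Tu_n-w_n^*Tw_n\|\to0\qquad\text{for every }T\in C^*(X).
\]
But $z:=z_{\alpha\Lambda}$ satisfies $u_n^*zu_n=1$ and $w_n^*zw_n=0$ for all $n$. So $z\notin C^*(X)$, and Theorem~\ref{thm:main} shows that $X$ has no groupoid model. The description of $C^*(X)$ by a bundle over the inverse hull remains valid.

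This $X$ is also a nondegenerate, compactly aligned product system with injective left actions over the free monoid on $\alpha$ and $\beta$. In the boundary Fell bundle of \cite{RRS}, the unit section cut down to the paths beginning with $\alpha$ is a projection satisfying the same relations as $z$. So the canonical map from the Cuntz--Nica--Pimsner algebra to the cross-sectional algebra of that bundle is not surjective. The isomorphism stated in the arXiv version of \cite{RRS} therefore needs an additional hypothesis, such as one of those in Theorem~\ref{thm:onto}.

\begin{thebibliography}{99}

\bibitem{BL} D. P. Blecher and C. Le Merdy, \emph{Operator algebras and their modules: an operator space approach}, Oxford University Press, 2004.

\bibitem{BBD} K. A. Brix, C. Bruce and A. Dor-On, \emph{Normal coactions extend to the $C^*$-envelope}, arXiv:2309.04817.

\bibitem{BE} A. Buss and R. Exel, \emph{Fell bundles over inverse semigroups and twisted \'etale groupoids}, J. Operator Theory \textbf{67} (2012), 153--205.

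\bibitem{CK} J. Cuntz and W. Krieger, \emph{A class of $C^*$-algebras and topological Markov chains}, Invent. Math. \textbf{56} (1980), 251--268.

\bibitem{DKPS} V. Deaconu, A. Kumjian, D. Pask and A. Sims, \emph{Graphs of $C^*$-correspondences and Fell bundles}, Indiana Univ. Math. J. \textbf{59} (2010); arXiv:0901.0032.

\bibitem{DK} A. Dor-On and E. Katsoulis, \emph{Tensor algebras of product systems and their $C^*$-envelopes}, J. Funct. Anal. \textbf{278} (2020); arXiv:1801.07296.

\bibitem{FMY} C. Farthing, P. S. Muhly and T. Yeend, \emph{Higher-rank graph $C^*$-algebras: an inverse semigroup and groupoid approach}, Semigroup Forum \textbf{71} (2005), 159--187.

\bibitem{HS1} M. A. Hossain and S. Sundar, \emph{Reduced $C^*$-algebras of product systems: an $E_0$-semigroup and a groupoid perspective}, arXiv:2507.20319.

\bibitem{HS2} M. A. Hossain and S. Sundar, \emph{Some remarks on reduced $C^*$-algebras of semigroup dynamical systems and product systems}, arXiv:2604.03668.

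\bibitem{KK} E. Katsoulis and D. W. Kribs, \emph{Tensor algebras of $C^*$-correspondences and their $C^*$-envelopes}, J. Funct. Anal. \textbf{234} (2006), 226--233.

\bibitem{Kat} T. Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{Kum} A. Kumjian, \emph{Fell bundles over groupoids}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1115--1125.

\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. \textbf{6} (2000), 1--20.

\bibitem{KM} B. K. Kwa\'sniewski and R. Meyer, \emph{Essential crossed products for inverse semigroup actions: simplicity and pure infiniteness}, Doc. Math. \textbf{26} (2021); arXiv:1906.06202.

\bibitem{Li} X. Li, \emph{Left regular representations of Garside categories I. $C^*$-algebras and groupoids}, arXiv:2110.04501.

\bibitem{MWY} F. Miao, L. Wang and W. Yuan, \emph{Cuntz--Nica--Pimsner algebras associated to product systems over quasi-lattice ordered groupoids}, arXiv:2305.04167; see also arXiv:2201.08198.

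\bibitem{NS} S. Neshveyev and G. Schwartz, \emph{Non-Hausdorff \'etale groupoids and $C^*$-algebras of left cancellative monoids}, arXiv:2201.11033.

\bibitem{Pim} M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\ZZ$}, Fields Inst. Commun. \textbf{12} (1997), 189--212.

\bibitem{RRS} A. Rennie, D. Robertson and A. Sims, \emph{Groupoid Fell bundles for product systems over quasi-lattice ordered groups}, Math. Proc. Cambridge Philos. Soc. \textbf{163} (2017); arXiv:1501.05476.

\bibitem{Sch} G. Schwartz, \emph{Boundary quotients of $C^*$-algebras of left cancellative monoids and their groupoid models}, arXiv:2507.10168.

\bibitem{Se1} C. F. Sehnem, \emph{On $C^*$-algebras associated to product systems}, J. Funct. Anal. \textbf{277} (2019); arXiv:1804.10546.

\bibitem{Se2} C. F. Sehnem, \emph{$C^*$-envelopes of tensor algebras of product systems}, J. Funct. Anal. \textbf{283} (2022); arXiv:2110.08734.

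\bibitem{SW} A. Sims and D. P. Williams, \emph{Amenability for Fell bundles over groupoids}, Illinois J. Math. \textbf{57} (2013); arXiv:1201.0792.

\bibitem{SY} A. Sims and T. Yeend, \emph{$C^*$-algebras associated to product systems of Hilbert bimodules}, J. Operator Theory \textbf{64} (2010), 349--376.

\bibitem{Sp} J. Spielberg, \emph{Groupoids and $C^*$-algebras for left cancellative small categories}, Indiana Univ. Math. J. \textbf{69} (2020); arXiv:1712.07720.

\end{thebibliography}

\end{document}
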